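# Optimal Online Algorithms for the Machine Covering Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Machine covering is a basic problem in scheduling and *fair division*: jobs must be distributed among $m$ identical machines so that the smallest load is as large as possible. We study the online version, in which each job is placed irrevocably when it arrives. For a known number of jobs in random order, Albers, Gálvez and Janke placed the optimal competitive ratio between $\Omega(\log m/\log\log m)$ and $\tilde O(m^{1/4})$. We close this gap: the ratio is $\Theta(m^{1/4})$, and a deterministic algorithm attains it. If the number of jobs is known only up to a factor $1+\gamma\le 2$, the ratio is $\Theta(m^{1/4}+\sqrt{\gamma m})$, and if it is unknown, the ratio is $\Theta(\sqrt m)$. We also show that the randomized ratio for adversarial order is $\Theta(\sqrt m)$, which removes the logarithmic gap left by Azar and Epstein in 1997.

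## 1 Introduction

The egalitarian way to judge an allocation is by its poorest recipient. When agents value items differently, this objective gives the Santa Claus problem. When they agree on the values, it gives *machine covering*, whose optimum is also the maximin share of fair division. Given $m$ machines and $n$ jobs of sizes $p_j\ge0$, the problem is

$$\mathrm{OPT}=\max\Big\{\min_{i\in[m]}\sum_{j=1}^n p_jx_{ij}\ \Big|\ \sum_{i=1}^m x_{ij}=1\ \ \forall j\in[n],\ \ x\in\{0,1\}^{mn}\Big\}.$$

In the *online* problem, jobs appear one at a time and must be placed at once. A classical example shows the difficulty. Suppose $m$ unit jobs arrive. They must go to different machines, since otherwise the objective is zero if the input ends. If $m-1$ jobs of size $m$ follow, the algorithm is left with value $1$, whereas stacking the unit jobs would have given $m$. The algorithm thus has to decide which jobs to stack, and the answer depends on the exact number of larger jobs.

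An algorithm has *competitive ratio* $\rho\ge1$ if its minimum load satisfies $\mathbb E[\mathrm{ALG}]\ge \mathrm{OPT}/\rho$ on every instance. We use two input models.

**Definition 1.1 (Adversarial Input).** The jobs and their order are fixed in advance by an adversary. The expectation is over the algorithm's coins.

**Definition 1.2 (Random-Order Input).** The jobs are fixed in advance and arrive in uniformly random order. The expectation is over the order and the coins.

For adversarial input, Azar and Epstein [4] proved the randomized bounds $\Omega(\sqrt m)$ and $O(\sqrt m\log m)$. For random-order input with $n$ known, Albers, Gálvez and Janke [2] gave a randomized $\tilde O(m^{1/4})$-competitive algorithm and a lower bound of $\Omega(\log m/\log\log m)$. To our knowledge these are the best previous bounds. They leave open whether random order permits a polylogarithmic ratio. We show that it does not.

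### 1.1 Problem Definition

For $\gamma\in[0,1]$, a *$\gamma$-estimate* is an integer $\hat n$ with $\hat n\le n\le(1+\gamma)\hat n$, given to the algorithm in advance together with $\gamma$. The case $\gamma=0$ is the model with known $n$.

In the upper bounds we assume $\mathrm{OPT}>0$, so $n\ge m$. We *rank* the jobs so that $p_1\ge\dots\ge p_n$, breaking ties independently of the arrival order. A job is *large* if its size is at least $\mathrm{OPT}/2$. The jobs of rank greater than $m$ form the *tail*. The *deficit* of the instance is

$$d=|\{j\le m: p_j<\mathrm{OPT}/2\}|.$$

*Greedy* on a set of machines places each job on a least loaded machine of that set.

### 1.2 Our Contributions

Our main result is a polynomial lower bound.

**Theorem 1.3 (Random Order: Impossibility Result).** *In the random-order model, every randomized algorithm has ratio $\Omega(m^{1/4})$, even if it knows $n$. With only a $\gamma$-estimate the ratio is $\Omega(m^{1/4}+\sqrt{\gamma m})$, and with no information on $n$ it is $\Omega(\sqrt m)$.*

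Each of these bounds can be matched without coins. The best deterministic guarantee we know of was the $\Theta(m/\log m)$ ratio of Greedy [2].

**Theorem 1.4 (Random Order: Algorithm).** *In the random-order model, there is a deterministic algorithm with ratio $O(m^{1/4}+\sqrt{\gamma m})$ given a $\gamma$-estimate. There is also a deterministic algorithm with ratio $O(\sqrt m)$ that has no information on $n$.*

The same tools settle the adversarial model.

**Theorem 1.5 (Adversarial Input).** *There is a randomized algorithm with ratio $O(\sqrt m)$ for adversarial input. It needs no information on $n$.*

For randomized algorithms, random order therefore helps by more than a constant factor only if the length of the input is known accurately. Table 1 collects the results.

**Table 1: Competitive Ratios for Online Machine Covering**

| Input model | Previous lower bound | Previous upper bound | This paper |
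|---|---|---|---|
| Random order, $n$ known | $\Omega(\log m/\log\log m)$ | $\tilde O(m^{1/4})$ | $\Theta(m^{1/4})$ |
| Random order, $\gamma$-estimate | $\Omega(\log m/\log\log m)$ | $O(\sqrt m\log m)$ | $\Theta(m^{1/4}+\sqrt{\gamma m})$ |
| Random order, $n$ unknown | $\Omega(\log m/\log\log m)$ | $O(\sqrt m\log m)$ | $\Theta(\sqrt m)$ |
| Adversarial, randomized | $\Omega(\sqrt m)$ | $O(\sqrt m\log m)$ | $\Theta(\sqrt m)$ |

Our lower bound argument resembles the analysis of the online Santa Claus problem by Hajiaghayi, Khani, Panigrahi and Springer [8]. They use a potential to replace the minimum by a sum of inner products $\langle z^t,v^t\rangle$. Here $v^t$ is the contribution of the $t$-th item, and the gradient $z^t$ has bounded $\ell_1$ norm and is fixed before that item arrives. Random order then controls each term.

We apply a similar linearization in the opposite direction, to bound *every* algorithm from above. Our coordinates are job sizes rather than agents, and our potential counts stacked jobs in place of their LogSumExp function. The $\ell_1$ bound says that an algorithm can profitably stack only about one size at a time. As in the lower bound of [8], a prefix of the input does not reveal the right choice. Our algorithm also shares their outline of a greedy rule restarted at the midpoint, although the restart serves a different purpose here.

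### 1.3 Related Work

Woeginger [11] gave an approximation scheme for offline machine covering. He also showed that Greedy is $m$-competitive, which is optimal for deterministic algorithms on adversarial input.

Several of our ingredients come from earlier work on this problem. Azar and Epstein [4] introduced the idea of reserving a guessed number of machines for small jobs and deciding at random which sizes count as small. Their work also shows that polynomial lower bounds need widely separated sizes. The use of a sample to locate the large jobs is due to Albers, Gálvez and Janke [2]. Our algorithms refine these ideas, and a nonuniform guess removes the logarithmic loss.

**Random-Order Assignment.** The algorithm of [8] is $(1-\varepsilon)$-optimal when OPT exceeds every item value by a factor $\Omega(\varepsilon^{-2}\log m)$. It builds on work of Agrawal and Devanur [1], Gupta and Molinaro [7], and Molinaro [10]. We make no assumption on the sizes. Makespan minimization in random order has been studied on identical [3] and unrelated [9] machines. To remove coins, we draw them from the arrival order by the method of Elias [6]. Borodin and Karavasilis [5] used the arrival order as a source of bits for interval selection.

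## 2 Online Algorithm for Machine Covering in the Random Order Model

Greedy fails when almost $m$ jobs are large, because it spreads the small jobs over machines that will receive a large job anyway. We would like to gather the small jobs on about $d$ machines. Algorithm 1 guesses this number, and it guesses a size threshold from the first half of the input.

We do not optimize constants. In all upper bounds we assume $m\ge2^{40}$, since Greedy has constant ratio for smaller $m$. The guess $D$ has distribution

$$\Pr[D=2^a]=\frac{2^{-a/4}}{16}\qquad\text{for integers }a\ge0\text{ with }2^a<m,\tag{1}$$

and $D=0$ otherwise. The probabilities in (1) sum to less than $1/2$.

> **Algorithm 1: Greedy with Restart and Split**
>
> **Input:** a $\gamma$-estimate $\hat n$. Set $t=\lfloor \hat n/2\rfloor$ and $\Delta=\lceil\sqrt m+\gamma m\rceil$.
>
> 1. Place the first $t$ jobs by Greedy on all machines.
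> 2. Draw $D$. If $D=0$, continue with Greedy to the end.
> 3. Otherwise, call the $D$ least loaded machines *collectors*. Draw a uniform integer $r$ from $(\lfloor m/2\rfloor-4\Delta,\ \lfloor m/2\rfloor+4\Delta]$.
> 4. Let $\tau$ be the $r$-th largest size seen so far, or $-1$ if $r\notin[1,t]$.
> 5. *Divert* every later job of size at most $\tau$ to Greedy on the collectors. Place the other jobs by Greedy on the remaining machines.

We remove the coins in Section 2.2.

### 2.1 Algorithm Analysis

**Theorem 2.1.** *Algorithm 1 has ratio $O(\sqrt\Delta)=O(m^{1/4}+\sqrt{\gamma m})$ in the random-order model.*

The proof uses four lemmas, which are proved in Appendix A.2. The first three hold for every arrival order.

**Lemma 2.2.** *Run Greedy on $k$ machines with arbitrary nonnegative initial loads.*

*(a) For $\lambda>0$, each job of size at least $\lambda$ increases the number of machines of load at least $\lambda$, unless this number is already $k$.*

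*(b) If some subset of the jobs has total size $P$ and individual sizes at most $p$, then the final minimum load is at least $P/k-p$.*

Fix a parameter $c\ge m^{1/4}\ge 2^{10}$. Call an instance *hard* if $p_m\le\mathrm{OPT}/c$ and $d\le m/2$. A hard instance has $d\ge1$ and exactly $m-d$ large jobs. Let $D^*$ be the power of two with $d\le D^*<2d$. Then $D^*<m$, and (1) gives $\Pr[D=D^*]\ge d^{-1/4}/20$.

**Lemma 2.3.** *The tail has total size at least $d\cdot\mathrm{OPT}/2$. If the instance is not hard, then Greedy obtains at least $\mathrm{OPT}/c$.*

**Lemma 2.4.** *On a hard instance, run Greedy on all machines for any number of steps, and then make the $D^*$ least loaded machines collectors. From then on, run Greedy separately on the collectors and on the other machines. If no large job is diverted to the collectors, then every other machine ends with load at least $\mathrm{OPT}/2$.*

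By Lemma 2.3, the tail of a hard instance has at least $dc/2$ jobs. Call its first $\lceil dc/8\rceil$ jobs in rank order *markers*, and call the rest *sand*. The size of any marker is a good threshold: it diverts all sand and no large job.

**Lemma 2.5.** *Consider a hard instance and a fixed $t\in[n/5,n/2]$. Among the first $t$ arrivals, let $X$ count the jobs of rank at most $m$, and let $X'$ count the markers. With probability at least $3/4$, all of the following hold:*

*(a) $|X-mt/n|\le2\sqrt m$;*

*(b) $X'\ge dc/80$;*

*(c) the sand arriving after time $t$ has total size at least $d\cdot\mathrm{OPT}/16$.*

We call the prefix *good* when (a)–(c) hold. This depends only on the set of jobs in the prefix.

A larger deficit is less likely to be guessed, but it comes with more markers. The two effects are balanced by

$$d^{-1/4}\min\{1,d/c\}\ \ge\ 1/c\qquad(1\le d\le m).\tag{2}$$

Indeed, the left side is $d^{3/4}/c$ when $d\le c$, and is at least $m^{-1/4}$ otherwise.

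*Proof of Theorem 2.1.* Take $c=\sqrt\Delta$. If the instance is not hard, the event $D=0$ gives $\mathbb E[\mathrm{ALG}]\ge\mathrm{OPT}/(2c)$ by Lemma 2.3.

Suppose the instance is hard. We have

$$\frac1{2(1+\gamma)}-\frac1{2n}\le\frac tn\le\frac12 .$$

Since $n\ge m$, this gives $t\ge n/5$ and $|mt/n-m/2|\le(\gamma m+1)/2$. Condition on a good prefix. Then

$$|X-\lfloor m/2\rfloor|\le 2\sqrt m+\gamma m/2+1\le3\Delta,$$

so each of $X+1,\dots,X+\Delta$ is a possible value of $r$. Hence

$$\Pr[X<r\le X+X'\mid D=D^*]\ \ge\ \frac{\min\{dc/80,\Delta\}}{8\Delta}\ \ge\ \frac{\min\{1,d/c\}}{640}.$$

Assume that $D=D^*$ and $X<r\le X+X'$. Then $\tau$ is the size of a marker. No large job is diverted, so the non-collectors reach $\mathrm{OPT}/2$ by Lemma 2.4. All sand after time $t$ is diverted, so by Lemma 2.2(b) each collector reaches

$$\frac{d\cdot\mathrm{OPT}}{16D^*}-\frac{\mathrm{OPT}}c\ \ge\ \frac{\mathrm{OPT}}{64}.\tag{3}$$

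Multiplying the probabilities and using (2), we obtain

$$\mathbb E[\mathrm{ALG}]\ \ge\ \frac34\cdot\frac{d^{-1/4}}{20}\cdot\frac{\min\{1,d/c\}}{640}\cdot\frac{\mathrm{OPT}}{64}=\Omega\Big(\frac{\mathrm{OPT}}c\Big).\qquad\square$$

### 2.2 Online Derandomization

The proof above never uses the order of the jobs within the prefix. That order can therefore replace the coins.

A *window* is an interval of arrival positions. It is *rich* if the sizes in it can be arranged into $A\ge m^2$ distinct sequences. The next lemma is also proved in Appendix A.2.

**Lemma 2.6.** *On a hard instance, any fixed window of at least $n/8$ positions is rich with probability at least $7/8$.*

Condition on the set of jobs in a rich window and on all arrivals outside it. The lexicographic index $R\in\{0,\dots,A-1\}$ of its observed size sequence is uniform, because each sequence arises from the same number of job orders.

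To imitate a finite distribution, partition $[0,1)$ into half-open intervals whose lengths are its probabilities, and select the interval containing $R/A$. An outcome of probability $\theta\ge2/m^2$ is selected with probability at least $\theta-1/A\ge\theta/2$. We call this *drawing from the window*.

*Proof of Theorem 1.4.* **With an estimate.** Run Algorithm 1 with the following change. If the prefix is rich, draw from it the outcome, which is either $D=0$ or a pair $(D,r)$. Otherwise set $D=0$.

Every outcome has target probability at least $m^{-1/4}/(128\Delta)\ge2/m^2$. Thus $D=0$ has probability at least $1/4$, which handles instances that are not hard. On a hard instance, the prefix is good and rich with probability at least $5/8$. Given such a set of prefix jobs, every successful pair $(D,r)$ keeps at least half of its probability. The proof of Theorem 2.1 therefore loses only a constant factor.

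**Without an estimate.** Run Greedy until the end of the first rich window of the form $(2^{j-1},2^j]$, or to the end of the input if there is none. From this window, draw either $D=0$ or a triple $(D,r,b)$. The target distribution takes $D$ from (1), with independent uniform $r\in[2m]$ and $b\in\{0,1\}$. Every outcome has target probability at least $m^{-1/4}/(64m)\ge2/m^2$.

If $D=0$, continue with Greedy. Otherwise, choose the collectors immediately and divert jobs as in Algorithm 1, starting from $\tau=-1$. At every time $2^j\ge r$ with $j\equiv b\pmod 2$, including the present time if it qualifies, reset $\tau$ to the $r$-th largest size seen so far.

For the analysis, take $c=\sqrt m$. The algorithm coincides with Greedy with probability at least $1/4$, so assume the instance is hard. Let $t=2^j$ satisfy $n/4<t\le n/2$. With probability at least $5/8$, the prefix of length $t$ is good and the window $(t/2,t]$ is rich. Condition on the sets of jobs in all the windows, and suppose both events hold. The first rich window is then determined, it ends by time $t$, and its internal order is uniform.

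Suppose that $D=D^*$, $b\equiv j\pmod 2$, and $X<r\le X+\min\{X',m\}$. These values of $r$ lie in $[2m]$ because $X\le m$. This event has probability $\Omega(d^{-1/4}\min\{1,d/c\})$, which is $\Omega(1/c)$ by (2).

The threshold set at time $t$ is then the size of a marker. It is never reset, since $4t>n$. Earlier thresholds are no larger, since the $r$-th largest size can only increase with time. So no large job is ever diverted, and all sand after time $t$ is diverted. Lemma 2.4 and (3) give $\mathrm{ALG}\ge\mathrm{OPT}/64$. $\square$

## 3 Random Order Lower Bound

We prove two bounds.

**Theorem 3.1.** *Every randomized algorithm that knows $n$ has ratio $\Omega(m^{1/4})$ in the random-order model.*

**Theorem 3.2.** *Every randomized algorithm with a $\gamma$-estimate has ratio $\Omega(\sqrt{\gamma m})$ in the random-order model.*

Together they imply Theorem 1.3. The exact value of $n$ is a valid $\gamma$-estimate for every $\gamma$, and an algorithm with no information on $n$ is one that ignores a $1$-estimate.

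Both proofs use the following construction, in which we may assume $m\ge16$. Jobs belong to classes $0,1,\dots,s+1$. A job of class $i$ has size $B^i$, where $B=2m$, and an input has at most $2m$ jobs. Class $i\in[s]$ is *critical* if exactly $m-1$ jobs have a higher class. In that case one can give each higher job its own machine and stack class $i$ on the last machine.

Fix any run of any algorithm. A job *collides* if it is placed on a machine that already holds a job of its own class. For $i\in[s]$, let $Y_i(t)$ count the collisions of class $i$ among the first $t$ jobs, and put

$$V_i(t)=1+\sum_{j=i+1}^sY_j(t).$$

If class $i$ turns out to be critical, its own collisions help the algorithm. Collisions in higher classes hurt, because they leave more machines for class $i$ to cover. We measure the net effect by the potential $\phi_i=\max\{1,Y_i/V_i\}$. Its discrete derivative in $Y_i$, just before job $t$, is

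$$z_i^t=\begin{cases}1/V_i(t-1)&\text{if }Y_i(t-1)\ge V_i(t-1),\\ 0&\text{otherwise.}\end{cases}$$

The vector $z^t$ depends only on the coins and the first $t-1$ jobs. Let $v_i^t$ be the indicator that job $t$ has class $i$, and define

$$G_i(T)=\sum_{t\le T}z_i^tv_i^t .$$

**Lemma 3.3.** *Every run has the following properties.*

*(a) $\sum_{i=1}^s z_i^t\le2$ for every $t$.*

*(b) Suppose the input ends after $T\le2m$ jobs, class $i$ is critical, and $N_i$ jobs have class $i$. Then*

$$\mathrm{OPT}\ge N_iB^i\qquad\text{and}\qquad \mathrm{ALG}\le(3+G_i(T))\,B^i .$$

*Proof.* (a) If $z_i^t>0$ and $i'<i$, then $V_{i'}\ge V_i+Y_i\ge2V_i$ at time $t-1$. Read from the highest class downward, the nonzero coordinates of $z^t$ are therefore at most $1,\frac12,\frac14,\dots$

(b) The schedule described above has value at least $\min\{N_iB^i,B^{i+1}\}=N_iB^i$.

In the algorithm's schedule, at least $V_i(T)-1$ of the $m-1$ higher jobs collided. Hence at least $V_i(T)$ machines hold no higher job. Choose exactly $V_i(T)$ of them. Together they hold at most $V_i(T)+Y_i(T)$ jobs of class $i$, so one of them holds at most $1+\phi_i(T)$ such jobs. All jobs of lower classes have total size at most $2mB^{i-1}=B^i$. Thus $\mathrm{ALG}\le(2+\phi_i(T))B^i$.

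It remains to show that $\phi_i(T)\le1+G_i(T)$. Initially $\phi_i=1$. Since $V_i$ never decreases, only a collision of class $i$ can raise $\phi_i$, and such a collision leaves $V_i$ unchanged. If $Y_i<V_i$ before it, then $Y_i\le V_i$ after it, and $\phi_i$ stays equal to $1$. Otherwise $\phi_i$ increases by $1/V_i=z_i^t$. $\square$

We now make each of about $m^{1/4}$ classes a plausible candidate for the critical class.

*Proof of Theorem 3.1.* Let $s=\lfloor m^{1/4}\rfloor$ and $q=s/(2m)$. Draw $n=2m$ jobs independently as follows:

- class $0$ has probability $1/2$;
- each class in $[s]$ has probability $q$;
- class $s+1$ has probability $1/2-sq$.

A job has class higher than $i\in[s]$ with probability $\pi_i=1/2-iq\in[3/8,1/2]$. Let $A_i$ be the event that class $i$ is critical. We have $4\pi_i(1-\pi_i)=1-4i^2q^2\ge1-1/m$. Using $\pi_i\le1-\pi_i$ and $\binom{2m}m\ge4^m/(2\sqrt m)$, we get

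$$\Pr[A_i]=\binom{2m}{m-1}\pi_i^{m-1}(1-\pi_i)^{m+1}\ \ge\ \frac m{m+1}\cdot\frac{(1-1/m)^m}{2\sqrt m}\ \ge\ \frac1{9\sqrt m}.\tag{4}$$

Next we bound how well a prefix can predict $A_i$. By Stirling's formula, there is an absolute constant $C$ such that a binomial variable with $\ell\ge0$ trials and success probability in $[3/8,1/2]$ takes any given value with probability at most $C/\sqrt{\ell+1}$. Given the coins and the first $t$ jobs, $A_i$ prescribes the exact number of higher jobs among the last $2m-t$. Its conditional probability is therefore at most $C/\sqrt{2m-t+1}$. Since job $t$ is independent of $z^t$,

$$\mathbb E\big[\mathbf 1_{A_i}\,z_i^tv_i^t\big]\ \le\ \frac{Cq}{\sqrt{2m-t+1}}\ \mathbb E[z_i^t].$$

Sum over $i$ and $t$, and apply Lemma 3.3(a):

$$\sum_{i=1}^s\mathbb E\big[\mathbf 1_{A_i}G_i(2m)\big]\ \le\ 2Cq\sum_{k=1}^{2m}\frac1{\sqrt k}\ \le\ 4Cq\sqrt{2m}\ \le\ \frac{3Cs}{\sqrt m}.$$

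By (4), some $i\in[s]$ satisfies $\mathbb E[G_i(2m)\mid A_i]\le27C$. Fix this $i$. Given $A_i$, exactly $m+1$ jobs have class at most $i$, so

$$\mathbb E[N_i\mid A_i]=\frac{(m+1)q}{1-\pi_i}\ge\frac s2 .$$

The event $A_i$ is invariant under permuting the jobs. Conditioned on it, the input is therefore a random multiset of $2m$ jobs presented in uniformly random order. If the algorithm has ratio $\rho$, we may average its guarantee over this multiset. Lemma 3.3(b) then gives

$$(3+27C)B^i\ \ge\ \mathbb E[\mathrm{ALG}\mid A_i]\ \ge\ \frac{\mathbb E[\mathrm{OPT}\mid A_i]}\rho\ \ge\ \frac{sB^i}{2\rho}.$$

Hence $\rho=\Omega(s)=\Omega(m^{1/4})$. $\square$

When $n$ is uncertain, the point at which the input ends can select the critical class. This leaves room for more classes.

*Proof of Theorem 3.2.* Let $s=\lfloor\sqrt{\gamma m}/4\rfloor$ and $q=s/(2m)$. We may assume $s\ge1$. Draw an infinite sequence of independent jobs, in which each class in $[s]$ has probability $q$ and class $s+1$ has the remaining probability. A job now has class higher than $i$ with probability $\pi_i=1-iq\ge1/2$.

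For $i\in[s]$, let $I_i$ be the prefix that ends just before the $m$-th job of class higher than $i$. Class $i$ is critical in $I_i$. The probability that $I_i$ equals a given sequence with $m-1$ higher jobs is $\pi_i$ times the product of the probabilities of its entries. This does not depend on their order. So $I_i$ is in uniformly random order given its multiset of jobs.

Let $U_i$ count the jobs of class at most $i$ in $I_i$, and let $N_i$ count those of class $i$. Then $I_i$ has length $m-1+U_i$, and $\mathbb E[N_i\mid U_i]=U_i/i$. The variable $U_i$ is negative binomial, with

$$\mathbb E[U_i]=\frac{miq}{\pi_i}\le s^2,\qquad \mathrm{Var}[U_i]=\frac{\mathbb E[U_i]}{\pi_i}\le2\,\mathbb E[U_i].$$

Let $A_i$ be the event $U_i\le\gamma(m-1)$. It is determined by the multiset of $I_i$, and on this event $\hat n=m-1$ is a $\gamma$-estimate for $I_i$. Since $s^2+2\le3\gamma m/16\le\gamma(m-1)/2$,

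$$\mathbb E[U_i(1-\mathbf 1_{A_i})]\ \le\ \frac{\mathbb E[U_i^2]}{\gamma(m-1)}\ \le\ \frac{s^2+2}{\gamma(m-1)}\,\mathbb E[U_i]\ \le\ \frac{\mathbb E[U_i]}2 .$$

Consequently $\mathbb E[N_i\mathbf 1_{A_i}]\ge\mathbb E[U_i]/(2i)\ge mq/2=s/4$.

Run the algorithm with estimate $m-1$ on the first $T=\lfloor(1+\gamma)(m-1)\rfloor\le2m$ jobs of the sequence. By Lemma 3.3(a),

$$\sum_{i=1}^s\mathbb E[G_i(T)]\le2qT\le2s,$$

so some $i$ has $\mathbb E[G_i(T)]\le2$. On $A_i$, the run on $I_i$ is an initial part of this run, and $G_i$ is nondecreasing in time. If the algorithm has ratio $\rho$, Lemma 3.3(b) gives

$$5B^i\ \ge\ \mathbb E[\mathbf 1_{A_i}\mathrm{ALG}(I_i)]\ \ge\ \frac{\mathbb E[\mathbf 1_{A_i}\mathrm{OPT}(I_i)]}\rho\ \ge\ \frac{sB^i}{4\rho}.$$

Hence $\rho\ge s/20$. $\square$

## 4 Conclusion

We have determined the competitive ratio of online machine covering up to constant factors, in random order and for randomized algorithms in adversarial order. In each case the ratio is the square root of the uncertainty in the rank of a job near rank $m$. This uncertainty is about $\sqrt m$ in random order with known $n$, and about $m$ when the order is adversarial or $n$ is unknown. The leading constants remain open. It would also be interesting to see whether the linearization of Lemma 3.3 gives lower bounds for other random-order problems.

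# Appendix

## A Omitted Proofs

### A.1 Online Machine Covering with Adversarial Arrival Order

*Proof of Theorem 1.5.* Ignore jobs of size zero. A job has *level* $k\in\mathbb Z$ if its size lies in $[2^k,2^{k+1})$.

Draw $D$ from (1) at the start. If $D=0$, run Greedy. Otherwise, choose any $D$ machines as collectors and flag each arriving job independently with probability $1/(2m)$. Divert a job if it, or an earlier job of its level, is flagged. Run Greedy separately on the two groups of machines.

Take $c=\sqrt m$. By Lemma 2.3, the event $D=0$ handles instances that are not hard. Consider a hard instance and condition on $D=D^*$.

In a level that contains a large job, every size exceeds $\mathrm{OPT}/4>p_m$. Such levels therefore contain fewer than $m$ jobs in total, and no tail job. Let $\mathcal E$ be the event that none of their jobs is flagged. Then $\Pr[\mathcal E]\ge1/2$, and on $\mathcal E$ every non-collector reaches $\mathrm{OPT}/2$ by Lemma 2.4.

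Let $n_k$ be the number of tail jobs of level $k$. Call the level *heavy* if $n_k\ge N:=dc/16$. The tail jobs of the other levels have total size at most

$$N\sum_{k:\,2^k\le p_m}2^{k+1}\le4Np_m\le d\cdot\mathrm{OPT}/4 .$$

By Lemma 2.3, the tail jobs of heavy levels have total size at least $d\cdot\mathrm{OPT}/4$. With $u_k=n_k2^{k-1}$, this gives

$$U:=\sum_{k\text{ heavy}}u_k\ \ge\ d\cdot\mathrm{OPT}/16 .$$

A heavy level is *caught* if one of its first $\lceil n_k/2\rceil$ tail jobs is flagged. These events are independent of $\mathcal E$, and each has probability at least

$$1-e^{-N/(4m)}=1-e^{-d/(64c)}\ \ge\ \min\{1,d/c\}/128 .$$

A caught level diverts at least $n_k/2$ tail jobs, of total size at least $u_k$.

Let $U'\le U$ be the sum of $u_k$ over the caught levels, and suppose $U'>0$. Consider the diverted tail jobs of these levels. Let $P\ge U'$ be their total size and $p$ their largest size. If $p$ has level $k$, then $P\ge u_k\ge Np/4$. By Lemma 2.2(b), every collector reaches

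$$\frac P{D^*}-p\ \ge\ \frac P{2d}-\frac{64P}{dc}\ \ge\ \frac{U'}{4d}\ \ge\ \frac{U'}U\cdot\frac{\mathrm{OPT}}{64}.$$

Thus $\mathrm{ALG}\ge(U'/U)\,\mathrm{OPT}/64$ on $\mathcal E$, and this holds trivially when $U'=0$. Removing the conditioning on $D$ and using (2),

$$\mathbb E[\mathrm{ALG}]\ \ge\ \frac{d^{-1/4}}{20}\cdot\frac12\cdot\frac{\min\{1,d/c\}}{128}\cdot\frac{\mathrm{OPT}}{64}=\Omega\Big(\frac{\mathrm{OPT}}{\sqrt m}\Big).\qquad\square$$

### A.2 Online Algorithm Lemmas

*Proof of Lemma 2.2.* (a) If some machine has load below $\lambda$, Greedy chooses such a machine and raises it to at least $\lambda$.

(b) Let $L$ be the final minimum load. Just before a machine receives its last job from the subset, it is least loaded, so its load is at most $L$. It therefore receives total size at most $L+p$ from the subset. Hence $P\le k(L+p)$. $\square$

*Proof of Lemma 2.3.* Let $S$ be the total size of the tail. Truncate all sizes at OPT. Every machine in an optimal schedule still has load at least OPT, so

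$$m\cdot\mathrm{OPT}\le(m-d)\,\mathrm{OPT}+d\cdot\mathrm{OPT}/2+S .$$

This proves the first claim.

If $p_m>\mathrm{OPT}/c$, then Greedy obtains at least $p_m$ by Lemma 2.2(a). If $p_m\le\mathrm{OPT}/c$ and $d>m/2$, apply Lemma 2.2(b) to the tail. Greedy obtains at least $\mathrm{OPT}/4-\mathrm{OPT}/c\ge\mathrm{OPT}/c$. $\square$

*Proof of Lemma 2.4.* Call a machine *full* if its load is at least $\mathrm{OPT}/2$. If some collector is full at the moment of the split, then so is every non-collector, and we are done.

Otherwise, by Lemma 2.2(a), each large job before the split created a new full machine, and all these machines are non-collectors. Each later large job creates another full non-collector unless all of them are full. There are $m-d\ge m-D^*$ large jobs, so every non-collector becomes full. $\square$

*Proof of Lemma 2.5.* For a fixed set of positions, the indicators that distinct jobs land in it have nonpositive covariances. So if $Z$ is a sum of such indicators with coefficients in $[0,p]$, then $\mathrm{Var}[Z]\le p\,\mathbb E[Z]$. Chebyshev's inequality gives

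$$\Pr\big[Z<\mathbb E[Z]/2\big]\le 4p/\mathbb E[Z].\tag{5}$$

For (a), $X$ has mean $mt/n$ and variance at most $m/4$. The failure probability is at most $1/16$.

For (b), $\mathbb E[X']\ge dc/40$. By (5), the failure probability is at most $160/c$.

For (c), there are at most $dc/4$ markers, so their total size is at most $d\cdot\mathrm{OPT}/4$. By Lemma 2.3, the sand has total size at least $d\cdot\mathrm{OPT}/4$. The part arriving after time $t$ has mean at least $d\cdot\mathrm{OPT}/8$. By (5) with $p=\mathrm{OPT}/c$, the failure probability is at most $32/c$.

Since $c\ge2^{10}$, the three failure probabilities sum to at most $1/4$. $\square$

*Proof of Lemma 2.6.* A hard instance has at least $m/2$ large jobs. It also has at least $c/2$ tail jobs, none of which is large. The expected numbers of these two kinds of job in the window are at least $m/16$ and $c/16$. By (5), the window contains at least three of each kind, except with probability $64/m+64/c\le1/8$.

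In that case, let the window have $\ell\ge m/8$ positions and $k$ large jobs, so that $3\le k\le\ell-3$. Different sets of positions for the large jobs give different size sequences. The number of sequences is therefore at least $\binom\ell k\ge\binom\ell3\ge(m/24)^3\ge m^2$. $\square$
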